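\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\caC}{{\mathcal C}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caV}{{\mathcal V}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[An elementary proof of dimerization]{An elementary proof of dimerization
in $SU(n)$-invariant quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spin-$S$ chain whose interaction is minus the projection onto the
singlet of two neighboring spins. By comparing the ground state energies of chains
whose lengths differ by one, we prove dimerization for all $S\geq8$, uniformly in
the length. The proof uses only finite-dimensional linear algebra. It contains the
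theorem of Nachtergaele and Ueltschi for $S\geq40$, with a better constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec intro}

A spin in an antiferromagnetic chain cannot form a singlet with both of its
neighbors. The chain may resolve this conflict by letting strong and weak bonds
alternate, so that its ground states have period 2 although the interaction has
period 1. This is called dimerization. A basic example is the chain of $L$ spins
of magnitude $S$ with Hamiltonian
\begin{equation}
\label{ham intro}
-\sum_{x=1}^{L-1}P^{(0)}_{x,x+1},
\end{equation}
where $P^{(0)}_{x,x+1}$ projects onto the singlet of the spins at $x$ and $x+1$.
Its symmetry group contains $SU(n)$, with $n=2S+1$. Dimerization for $S\geq1$ was
predicted from the Temperley-Lieb equivalence with the $XXZ$ chain and the Potts
model \cite{BB,Aff,Klu}.

The rigorous theory rests on the random loop representation of Aizenman and
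Nachtergaele \cite{AN}. Nachtergaele and Ueltschi \cite{NU} combined it with a
Peierls argument and obtained a lower bound on the dimer order parameter for
$S\geq40$, valid throughout every chain of even length. With the help of a
dichotomy from \cite{AN}, they also deduced symmetry breaking for $S\geq8$.
Aizenman, Duminil-Copin, and Warzel \cite{ADW} then proved that the infinite chain
dimerizes for every $S\geq1$. They use the FKG inequality, infinite-volume loop
measures, and an adaptation of the argument of Ray and Spinka \cite{RS} for the
planar random-cluster model; see \cite{DAl} for a recent finite-volume variant of
that argument. More general $O(n)$-invariant chains with large $n$ have been
treated by a cluster expansion \cite{BMNU} and by a repair map on loop
configurations \cite{BR}. All these proofs analyze the geometry of a random system
in two dimensions.

In this article we prove the main theorem of \cite{NU} without loops, contours,
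or infinite-volume limits. Let $\delta$ be the amount by which the ground state
energy drops when one site is added to the chain. We show that
\begin{equation}
\label{key intro}
\delta(1-\delta)\leq\frac4n .
\end{equation}
This follows from two commutation relations, evaluated between ground states of
the two chains. When $n\geq17$, it forces $\delta$ to stay away from $\frac12$,
and an induction on the length shows that $\delta$ is small whenever the shorter
chain is even. It then costs energy to cut an even chain into two odd pieces, and
the bond at the cut must be close to a singlet.

Several ingredients have precedents. The coloring basis and the counting of
colorings come from the loop representation \cite{AN}; our Lemma
\ref{lem cone}\,(c) is a form of the fact, used in \cite{NU}, that an extra double
bar changes the number of loops by at most one. Perron-Frobenius arguments in a
valence bond basis were used to compare chains of different lengths by
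Nachtergaele, Spitzer, and Starr \cite{NSS} for ferromagnets, and recently in
\cite{FN} for the model \eqref{ham intro} with the opposite sign. Operators that
change the length of a chain are familiar from lattice supersymmetry
\cite{YF,HL}, where they intertwine the Hamiltonians exactly. To our knowledge,
the inequality \eqref{key intro} and its use for dimerization are new. The proof
does not rely on any result of the works just cited.

The theorem is stated in Section \ref{sec setting}. Section \ref{sec colorings}
describes the ground states as functions of colorings. In Section
\ref{sec increments} we prove \eqref{key intro} and deduce the theorem, and
Section \ref{sec discussion} comments on the scope of the method.

\section{Setting \& results}
\label{sec setting}

Fix $S\in\frac12\bbN$ and write $n=2S+1$. Given $\ell\in\bbN$, we place a spin at
each of the sites $-\ell+1,\dots,\ell$, so that the Hilbert space is
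$\caH_\ell=(\bbC^n)^{\otimes2\ell}$. Let $|a\rangle$, $a=-S,\dots,S$, be the usual
eigenbasis of the third spin component. The singlet projection and the
Hamiltonian are
\begin{equation}
P^{(0)}_{x,x+1}=\frac1n\sum_{a,b=-S}^S(-1)^{a-b}\,|a,-a\rangle\langle b,-b|,
\qquad
H_\ell=-\sum_{x=-\ell+1}^{\ell-1}P^{(0)}_{x,x+1}.
\end{equation}
The ground state expectation of an observable $A$ is
\begin{equation}
\langle A\rangle_{\infty,\ell}
=\lim_{\beta\to\infty}\frac{\Tr A\,{\rm e}^{-\beta H_\ell}}{\Tr{\rm e}^{-\beta H_\ell}},
\end{equation}
that is, the average of $A$ over an orthonormal basis of the lowest eigenspace of
$H_\ell$.

\begin{theorem}
\label{thm dimers}
Let $S\geq8$ and $c(S)=1-\bigl(\frac{15}{2S+1}\bigr)^2>0$. Then
\[
\langle P^{(0)}_{x,x+1}\rangle_{\infty,\ell}
-\langle P^{(0)}_{x-1,x}\rangle_{\infty,\ell}>c(S)
\]
for every $\ell\in\bbN$ and every $x\in\{-\ell+3,-\ell+5,\dots,\ell-1\}$.
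\end{theorem}

Theorem 2.1 of \cite{NU} is the same inequality for $S\geq40$, with an explicit
constant that is smaller than $1-\bigl(\frac{16}{2S+1}\bigr)^2$. It is therefore a
consequence of Theorem \ref{thm dimers}. The bond $\{0,1\}$ is strong when $\ell$
is odd and weak when $\ell$ is even, so limit points along these two sequences are
distinct ground states of the infinite chain, neither of them translation
invariant. The proof of the theorem is at the end of Section
\ref{sec increments}.

\section{Coloring representation and positivity}
\label{sec colorings}

We need chains of both parities, and from now on we label the sites $1,\dots,L$.

\subsection{Colorings}

At each even site, replace the basis vector $|a\rangle$ by
$(-1)^{S-a}|{-a}\rangle$. On every bond, the singlet then becomes
$s=n^{-1/2}\sum_a|a,a\rangle$, up to a sign. We call the $n$ values of $a$
\emph{colors}, and we identify $(\bbC^n)^{\otimes L}$ with the space $\caV_L$ of
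functions of colorings $\sigma=(\sigma_1,\dots,\sigma_L)$, with inner product
$(f,g)=\sum_\sigma\overline{f(\sigma)}g(\sigma)$. The singlet projection on the
bond $\{j,j+1\}$ reads
\begin{equation}
\label{def P}
(P_jf)(\sigma)=\frac1n\,1_{\sigma_j=\sigma_{j+1}}
\sum_af(\sigma_1,\dots,\sigma_{j-1},a,a,\sigma_{j+2},\dots,\sigma_L).
\end{equation}
Let $K_L=\sum_{j=1}^{L-1}P_j$, and let $E_L$ be its largest eigenvalue. Thus
$H_\ell$ is unitarily equivalent to $-K_{2\ell}$. We have $E_1=0$ and $E_2=1$, and
we set $E_0=0$.

\begin{lemma}
\label{lem basic}
For all $L,M\geq0$ and all pairs of adjacent bonds,
\begin{itemize}
\item[(a)] $\|P_jP_{j+1}\|=\|P_{j+1}P_j\|\leq\frac1n$;
\item[(b)] $E_{L+M}\geq E_L+E_M$;
\item[(c)] $1\leq E_{L+2}-E_L\leq1+\frac1n$.
\end{itemize}
\end{lemma}

\begin{proof}
On three sites, the ranges of the two projections consist of the vectors
$s\otimes v$ and $w\otimes s$, and $(s\otimes v,w\otimes s)=\frac1n(v,w)$. This
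gives (a). For (b), use the product of two maximizing vectors as a trial vector,
and note that the bond between them contributes a nonnegative amount.

The lower bound in (c) is the case $M=2$ of (b). For the upper bound we may assume
$L\geq1$, so that $K_{L+2}=K_L+P_L+P_{L+1}$. If $f$ is a unit vector and
$\lambda=(f,(P_L+P_{L+1})f)=\|P_Lf\|^2+\|P_{L+1}f\|^2$, then by (a),
\[
\lambda^2\leq\|P_Lf+P_{L+1}f\|^2
\leq\lambda+\tfrac2n\|P_Lf\|\,\|P_{L+1}f\|\leq(1+\tfrac1n)\lambda .
\]
Hence $P_L+P_{L+1}\leq1+\frac1n$.
\end{proof}

\subsection{A cone of positive vectors}

For a partition $\pi$ of $\{1,\dots,L\}$, let $\chi_\pi(\sigma)=1$ if $\sigma$ is
constant on each block of $\pi$, and $\chi_\pi(\sigma)=0$ otherwise. Let
$\caC_L\subset\caV_L$ be the set of linear combinations of the $\chi_\pi$ with
nonnegative coefficients. This cone is finitely generated, hence closed, and it
contains the constant function $\mathbf1$. Its nonzero elements are nonnegative,
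and they are strictly positive on constant colorings.

For $1\leq y\leq L+1$, the operator $D_y:\caV_{L+1}\to\caV_L$ deletes the site $y$
by summing over its color:
\begin{equation}
\label{def D}
(D_yf)(\sigma)=\sum_af(\sigma_1,\dots,\sigma_{y-1},a,\sigma_y,\dots,\sigma_L).
\end{equation}

\begin{lemma}
\label{lem cone}
Let $L\geq2$.
\begin{itemize}
\item[(a)] $D_y\,\caC_{L+1}\subset\caC_L$ and $P_j\,\caC_L\subset\caC_L$.
\item[(b)] There is a nonzero $\psi_L\in\caC_L$ with $K_L\psi_L=E_L\psi_L$.
\item[(c)] $0\leq(f,P_jg)\leq(f,g)$ for all $f,g\in\caC_L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both operators send $\chi_\pi$ to a positive multiple of some $\chi_{\pi'}$.
For $D_y$, remove $y$ from its block. For $P_j$, merge the blocks of $j$ and
$j+1$, and then split off $\{j,j+1\}$ as a block of its own.

(b) The matrix entries of $K_L$ are nonnegative, so if $f$ maximizes $(f,K_Lf)$
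among unit vectors, then so does $|f|$. Since $(|f|,\mathbf1)>0$, the projection
of $\mathbf1$ onto the top eigenspace is not zero. As $K_L\geq0$, this projection
is $\psi_L=\lim_{k\to\infty}(K_L/E_L)^k\mathbf1$, which lies in $\caC_L$ by (a).

(c) By linearity we may take $f=\chi_\pi$ and $g=\chi_{\pi'}$. Then $n(f,P_jg)$ is
the number of pairs of colorings $(\sigma,\tau)$ such that
\[
\chi_\pi(\sigma)=\chi_{\pi'}(\tau)=1,\qquad
\sigma_j=\sigma_{j+1},\qquad\tau_j=\tau_{j+1},\qquad
\sigma_i=\tau_i\ \text{ for }i\neq j,j+1.
\]
These conditions are all equalities between colors. They divide the $2L$ variables
into some number $k$ of classes, and they have $n^k$ solutions. The additional
equality $\sigma_j=\tau_j$ merges at most two classes into one, so it leaves at
least $n^{k-1}$ solutions. Each of them has $\sigma=\tau$ and contributes 1 to
$(f,g)$. Hence $(f,g)\geq n^{k-1}=(f,P_jg)$.
\end{proof}

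\section{Energy increments}
\label{sec increments}

Let $\delta_L=E_{L+1}-E_L$. Since $K_{L+1}=K_L+P_L$, we have $0\leq\delta_L\leq1$.
For large $n$, one expects a new site either to remain unpaired, which gains
almost nothing, or to complete a dimer, which gains almost 1. The next proposition
excludes the values in between.

\begin{proposition}
\label{prop key}
For all $L\geq2$, we have $\delta_L(1-\delta_L)\leq4/n$.
\end{proposition}

\begin{proof}
For $1\leq y\leq L$, define $B_y:\caV_{L+1}\to\caV_L$ by $B_y=D_yP_y=D_{y+1}P_y$.
By \eqref{def P} and \eqref{def D}, both products are given by
\[
(B_yf)(\sigma)=\frac1n\sum_a
f(\sigma_1,\dots,\sigma_{y-1},a,a,\sigma_{y+1},\dots,\sigma_L).
\]
In what follows, a $P_j$ written to the left of $D_y$ or $B_y$ acts on $\caV_L$,
and one written to the right acts on $\caV_{L+1}$. Terms that refer to a bond
outside the chain are omitted, and so are $B_0$ and $B_{L+1}$. We have
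\begin{equation}
\label{closure}
P_yB_y=\tfrac1nP_yD_{y+2},\qquad P_{y-1}B_y=\tfrac1nP_{y-1}D_{y-1}.
\end{equation}
Indeed, applied to $f$, both sides of the first identity give
\[
\frac1{n^2}\,1_{\sigma_y=\sigma_{y+1}}\sum_{a,b}
f(\sigma_1,\dots,\sigma_{y-1},a,a,b,\sigma_{y+2},\dots,\sigma_L),
\]
and the second identity is its mirror image.

Deleting a site only relabels the bonds that do not contain it: $D_yP_j=P_jD_y$
for $j\leq y-2$, and $D_yP_j=P_{j-1}D_y$ for $j\geq y+1$. The same relations hold
for $B_y$ when $j\leq y-2$ and $j\geq y+2$, respectively. Using also $B_yP_y=B_y$
and \eqref{closure}, we obtain
\begin{align}
D_yK_{L+1}-K_LD_y&=B_{y-1}+B_y-P_{y-1}D_y,
\label{comm D}\\
B_yK_{L+1}-K_LB_y&=B_y+B_y(P_{y-1}+P_{y+1})
-\tfrac1n\bigl(P_{y-1}D_{y-1}+P_yD_{y+2}\bigr).
\label{comm B}
\end{align}

We evaluate these identities between the eigenvectors of Lemma
\ref{lem cone}\,(b). For $X:\caV_{L+1}\to\caV_L$, write $[X]=(\psi_L,X\psi_{L+1})$,
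so that
\[
[XK_{L+1}-K_LX]=\delta_L[X].
\]
By Lemma \ref{lem cone}\,(a), each product $X$ on the right sides of
\eqref{comm D} and \eqref{comm B} has $[X]\geq0$. By Lemma \ref{lem cone}\,(c), we
have $[P_jD_y]\leq[D_y]$ for all $j$ and $y$. Let
\[
u=\sum_{y=1}^{L+1}[D_y],\qquad v=\sum_{y=1}^L[B_y].
\]
Note that $u>0$, since $\psi_L$ and $\psi_{L+1}$ are strictly positive on constant
colorings. Drop the last term of \eqref{comm D} and the term
$B_y(P_{y-1}+P_{y+1})$ of \eqref{comm B}, and sum over $y$. This yields
\[
\delta_Lu\leq2v,\qquad\delta_Lv\geq v-\tfrac2nu .
\]
Therefore $\delta_L(1-\delta_L)u\leq2(1-\delta_L)v\leq\frac4nu$.
\end{proof}

It remains to decide on which side of $\frac12$ the increment lies.

\begin{lemma}
\label{lem even}
If $n\geq17$, then $\delta_L<\frac25$ for every even $L\geq0$.
\end{lemma}

\begin{proof}
We have $\delta_0=0$. Suppose that $\delta_L<\frac25$. By Lemma
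\ref{lem basic}\,(c),
\[
\delta_{L+2}-\delta_L=(E_{L+3}-E_{L+1})-(E_{L+2}-E_L)\leq\tfrac1n,
\]
so $\delta_{L+2}<\frac35$. On the interval $[\frac25,\frac35]$ we have
$t(1-t)\geq\frac6{25}>\frac4{17}$. By Proposition \ref{prop key}, $\delta_{L+2}$
is not in this interval, and thus $\delta_{L+2}<\frac25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dimers}]
Let $L=2\ell$ and $j=x+\ell$. Then $j$ is odd, $3\leq j\leq L-1$, and the two
projections in the theorem are $P_j$ and $P_{j-1}$. The operator $K'=K_L-P_j$
describes two decoupled chains of odd lengths $j$ and $L-j$. Lemma \ref{lem even}
and Lemma \ref{lem basic}\,(b),\,(c) give
\begin{equation}
\label{cut}
K'\leq E_j+E_{L-j}\leq E_{j-1}+E_{L-j-1}+\tfrac45
\leq E_{L-2}+\tfrac45\leq E_L-\tfrac15 .
\end{equation}
Let $\Psi$ be any unit vector with $K_L\Psi=E_L\Psi$, and let $R=1-P_j$. Since
$RP_iP_j=0$ for $|i-j|\geq2$, Lemma \ref{lem basic}\,(a) shows that
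$\|RK'P_j\|\leq\frac2n$. Using $RK_L=RK'$ and \eqref{cut}, we find
\[
E_L\|R\Psi\|^2=(R\Psi,K'R\Psi)+(R\Psi,K'P_j\Psi)
\leq(E_L-\tfrac15)\|R\Psi\|^2+\tfrac2n\|R\Psi\| .
\]
It follows that $\|R\Psi\|\leq\frac{10}n$, and then that
$\|P_{j-1}\Psi\|\leq\|P_{j-1}P_j\Psi\|+\|R\Psi\|\leq\frac{11}n$. Consequently,
\[
(\Psi,P_j\Psi)-(\Psi,P_{j-1}\Psi)=1-\|R\Psi\|^2-\|P_{j-1}\Psi\|^2
\geq1-\frac{221}{n^2}.
\]
The right side exceeds $c(S)=1-225/n^2$. Averaging over an orthonormal basis of
ground states completes the proof.
\end{proof}

\section{Discussion}
\label{sec discussion}

We have derived dimerization from an even-odd effect in the ground state energy of
open chains. The effect is quantitative: for $n\geq17$ and even $L$, Proposition
\ref{prop key} and Lemma \ref{lem even} show that
$\delta_L\leq\frac12\bigl(1-\sqrt{1-16/n}\bigr)$, while Lemma
\ref{lem basic}\,(c) gives $\delta_{L+1}\geq1-\delta_L$.

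Proposition \ref{prop key} holds for every $n$, but it is empty for $n\leq16$,
because $\delta(1-\delta)$ never exceeds $\frac14$. The resulting condition
$S\geq8$ is also the one under which the contour sum of \cite{NU} converges. Our
argument does not reach the values $1\leq S<8$, for which we refer to \cite{ADW}.
Nor does it address the exponential decay of correlations, which is proved in
\cite{NU,ADW}. It would be interesting to know whether the terms discarded from
\eqref{comm D} and \eqref{comm B} can be used to lower the threshold.

{
\renewcommand{\refname}{\small References}
\begin{thebibliography}{99}

\bibitem{Aff} I.~Affleck,
\emph{Exact results on the dimerisation transition in $SU(n)$ antiferromagnetic
chains}, J. Phys.: Condens. Matter 2, 405--415 (1990).

\bibitem{ADW} M.~Aizenman, H.~Duminil-Copin, S.~Warzel,
\emph{Dimerization and N\'eel order in different quantum spin chains through a
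shared loop representation}, Ann. Henri Poincar\'e 21, 2737--2774 (2020);
arXiv:2002.02543.

\bibitem{AN} M.~Aizenman, B.~Nachtergaele,
\emph{Geometric aspects of quantum spin states},
Commun. Math. Phys. 164, 17--63 (1994).

\bibitem{BB} M.~N.~Barber, M.~T.~Batchelor,
\emph{Spectrum of the biquadratic spin-1 antiferromagnetic chain},
Phys. Rev. B 40, 4621--4626 (1989).

\bibitem{BMNU} J.~E.~Bj\"ornberg, P.~M\"uhlbacher, B.~Nachtergaele, D.~Ueltschi,
\emph{Dimerization in quantum spin chains with $O(n)$ symmetry},
Commun. Math. Phys. 387, 1151--1189 (2021); arXiv:2101.11464.

\bibitem{BR} J.~E.~Bj\"ornberg, K.~Ryan,
\emph{Dimerization in $O(n)$-invariant quantum spin chains},
arXiv:2506.06103 (2025).

\bibitem{DAl} L.~D'Alimonte,
\emph{Baxter's formulas for planar critical FK-percolation with $q>4$ and the
isotropic antiferroelectric 6-vertex model}, arXiv:2612.13690 (2026).

\bibitem{FN} R.~Ferydouni, B.~Nachtergaele,
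\emph{On the spectrum of some Temperley-Lieb spin chains},
arXiv:2609.38074 (2026).

\bibitem{HL} C.~Hagendorf, J.~Li\'enardy,
\emph{Open spin chains with dynamic lattice supersymmetry},
J. Phys. A 50, 185202 (2017); arXiv:1612.02951.

\bibitem{Klu} A.~Kl\"umper,
\emph{The spectra of $q$-state vertex models and related antiferromagnetic
quantum spin chains}, J. Phys. A 23, 809--823 (1990).

\bibitem{NSS} B.~Nachtergaele, W.~Spitzer, S.~Starr,
\emph{Ferromagnetic ordering of energy levels},
J. Stat. Phys. 116, 719--738 (2004); arXiv:math-ph/0308006.

\bibitem{NU} B.~Nachtergaele, D.~Ueltschi,
\emph{A direct proof of dimerization in a family of $SU(n)$-invariant quantum
spin chains}, Lett. Math. Phys. 107, 1629--1647 (2017); arXiv:1701.03983.

\bibitem{RS} G.~Ray, Y.~Spinka,
\emph{A short proof of the discontinuity of phase transition in the planar
random-cluster model with $q>4$}, Commun. Math. Phys. 378, 1977--1988 (2020).

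\bibitem{YF} X.~Yang, P.~Fendley,
\emph{Non-local spacetime supersymmetry on the lattice},
J. Phys. A 37, 8937--8948 (2004).

\end{thebibliography}
}

\end{document}
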